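# The solution of Bombieri's problem for univalent functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bombieri's number $\sigma_{mn}$ is the lower limit of $(n-\operatorname{Re}a_n)/(m-\operatorname{Re}a_m)$ as a normalized univalent function tends to the Koebe function. We determine these numbers for all $m\ne n$. If $m$ is even and $n$ is odd, then $\sigma_{mn}=0$, as Bombieri conjectured. In every other case his conjecture is false, and $\sigma_{mn}$ is the least positive zero of an explicit determinant of order $\max(m,n)-2$. We also prove that the best constant in the inequality $m-\operatorname{Re}a_m\le b_m(2-\operatorname{Re}a_2)$ is asymptotic to $\frac14m^3\log m$.

## §1. Introduction

Denote by $S$ the class of univalent holomorphic functions $f(z)=z+a_2z^2+\dots$ in the disk $|z|<1$, and by $K(z)=z/(1-z)^2$ the Koebe function. By de Branges' theorem [3], the quantities $D_n(f)=n-\operatorname{Re}a_n$ are nonnegative, and near $K$ they vanish only at $K$. In 1967 E. Bombieri [2] asked for the numbers
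$$\sigma_{mn}=\liminf_{f\to K,\ f\in S}\frac{D_n(f)}{D_m(f)},\qquad m,n\ge2,$$
where the convergence is locally uniform. He proved (see also [1, formula (3)]) that
$$\sigma_{2n}>0\ \text{ for even } n,\qquad \sigma_{3n}>0\ \text{ for odd } n,\tag{1}$$
and conjectured that $\sigma_{mn}$ equals
$$B_{mn}=\min_\theta\frac{n\sin\theta-\sin n\theta}{m\sin\theta-\sin m\theta}.$$

D. Bshouty and W. Hengartner [4] confirmed this for functions with real coefficients, and D. Prokhorov and O. Roth [14] showed that $\sigma_{mn}\le B_{mn}$. If $m$ is even and $n$ is odd, then $B_{mn}=0$ and the conjecture holds trivially. R. Greiner and O. Roth [9] gave the first counterexample, $\sigma_{32}=(e-1)/4e$. D. Prokhorov and A. Vasil'ev [15] characterized $\sigma_{42},\sigma_{24},\sigma_{34}$ by systems of differential equations, and their numerical solution gave three more.

Infinite families of counterexamples came later. Y. J. Leung [11] treated $n=2$, $m\ge3$, and $n=3$ with odd $m\ge5$. I. Efraimidis [7] treated all $m>n$ of equal parity, and odd $m$ with even $n\le(m+1)/2$. For odd $m\ge81$, I. Efraimidis and C. Pastor [8] extended the last range to $n\le0.8194\,m$. In all these families $m>n$ and the minimum $B_{mn}$ is attained at $\theta=0$. As far as we know, $(2,4)$ and $(3,4)$ were the only counterexamples with $m<n$.

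We settle all pairs. For $m\neq n$, *Bombieri's conjecture holds if and only if $m$ is even and $n$ is odd* (Theorem 5). In all remaining cases we find $\sigma_{mn}$ as the least positive zero of a determinant whose entries are explicit integrals of algebraic functions (Theorem 7).

Bombieri also proved that
$$b_m=\sup_{f\in S,\ f\ne K}\frac{D_m(f)}{D_2(f)}$$
is finite, and asked for its size (see [10, Problem 6.3] and [1]). We show that $b_m\sim\frac14m^3\log m$, and that for fixed $n$ the conjectured value $B_{mn}>0$ is too large by a factor tending to infinity with $m$ (Theorem 9).

The quadratic form that we use is Bombieri's second variation [2], rederived and applied to $\sigma_{mn}$ by Leung [11]. The plan of locating a Bombieri number where a second variation degenerates is taken from [15]. Lemma 4 is a local counterpart of the simple-zero theorem of Leung and Schober [12] for the class $\Sigma$; see also [5]. Tammi's problem, the other subject of [15], is not considered here.

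## §2. Preliminary statements

We write Löwner's equation in the variable $u=e^{-t}$:
$$u\frac{dw}{du}=w\,\frac{1-e^{2i\alpha}w}{1+e^{2i\alpha}w},\qquad w|_{u=1}=z,\quad 0<u\le1.\tag{2}$$
The control $\alpha:[0,1]\to[-\pi/2,\pi/2]$ is measurable. The functions $f=\lim_{u\to0}w/u$ form a dense subset of $S$ (see [6, 13]). The functions $W(z,u)=K(w)/u$ belong to $S$ and join $W(\cdot,1)=K$ to $W(\cdot,0)=f$.

Put $Y=-1/(4W)$ and $y=-1/(4K(z))$. Since $\sqrt{1-u/Y}=(1+w)/(1-w)$, equation (2) becomes
$$\frac{dY}{du}=\frac{-i\sin\alpha}{\sqrt{1-u/Y}\cos\alpha-i\sin\alpha}=\frac{\sin^2\alpha-i\sin\alpha\cos\alpha\sqrt{1-u/Y}}{1-uY^{-1}\cos^2\alpha},\qquad Y|_{u=1}=y.\tag{3}$$
The constant term of (3) at $y=\infty$ gives $D_2(W(\cdot,u))=4\int_u^1\sin^2\alpha$.

The coefficient of $z^n$ in $1/(4y(y-u))=4K^2/(1+4uK)$ is
$$p_n(u)=\frac1u\Big(n-\frac{\sin n\theta}{\sin\theta}\Big),\qquad u=\sin^2\frac\theta2.\tag{4}$$
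This is a polynomial of degree $n-2$, positive on $[0,1)$, with $p_n(0)=\frac23(n^3-n)$. For even $n$ we have $p_n(1)=2n$. For odd $n$ we have $p_n(u)\sim\frac23(n^3-n)(1-u)$ as $u\to1$. Clearly $B_{mn}=\inf_{(0,1)}p_n/p_m$.

For a Laurent series $g$ at $y=\infty$, let $\operatorname{Res}g$ be the coefficient of $1/y$, and let $[g]_+$ be the polynomial part. If $g=O(y^{-2})$, then
$$\text{the coefficient of } z^n \text{ in } g/4 \text{ equals } \operatorname{Res}\big(y\,p_n(y)g(y)\big).\tag{5}$$
Indeed, this holds for $g=1/(y(y-u))$ and every $u$, hence for all $y^{-j}$, $j\ge2$.

Let $s_u(y)=(y(y-u))^{-1/2}\sim1/y$. To a real polynomial $p$ we attach the polynomial $k$ and the symmetric Lipschitz kernel $\kappa$ given by
$$k(u,v)=\operatorname{Res}\big(p\,(ys_u'-s_u)s_v\big),\qquad \kappa(u,v)=\tfrac12k\big(\min(u,v),\max(u,v)\big),$$
and the quadratic form
$$Q_p(\phi)=\int_0^1p\,\phi^2\,du+\int_0^1\!\!\int_0^1\kappa(u,v)\phi(u)\phi(v)\,du\,dv\tag{6}$$
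on real $L^2(0,1)$. It depends linearly on $p$. For $p=p_n$ we write $\kappa_n$ and $Q_n$. Since $p_2=4$ and $p_3=16(1-u)$,
$$Q_2(\phi)=4\int\phi^2,\qquad Q_3(\phi)=16\int(1-u)\phi^2+16\Big(\int\phi\Big)^2.$$
Integrals without limits are taken over $[0,1]$.

**Lemma 1.** *Let $f$ be generated by $\alpha$, and put $\phi=\sin\alpha\cos\alpha$, $\varepsilon^2=\int\sin^2\alpha$, $\tau^2=\int\sin^4\alpha$. Then*
$$D_n(f)=\int\sin^2\alpha\;p_n(u\cos^2\alpha)\,du+\iint\kappa_n(u,v)\phi(u)\phi(v)\,du\,dv+O(\varepsilon^2\tau),\tag{7}$$
*with a constant depending only on $n$.*

*Proof.* We expand in powers of $1/y$. Real parts, imaginary parts and estimates are understood coefficientwise; only finitely many coefficients matter. Note that $\int|\sin\alpha|\le\varepsilon$, $\int|\sin\alpha|^3\le\varepsilon\tau$ and $\varepsilon^2\le\tau$.

The right-hand side of (3) is $F_1(Y)\sin^2\alpha-i\phi F_2(Y)$, where
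$$F_1(Y)=(1-uY^{-1}\cos^2\alpha)^{-1},\qquad F_2(Y)=F_1(Y)\sqrt{1-u/Y}$$
have bounded real coefficients. The system for the coefficients of $Y-y$ is triangular, so by induction they are $O(\varepsilon)$. Write $Y=y+iY_1+Y_2$ with real $Y_1,Y_2$. Then
$$\frac{dY_1}{du}=\sin^2\alpha\operatorname{Im}F_1(Y)-\phi\operatorname{Re}F_2(Y),\qquad \frac{dY_2}{du}=\sin^2\alpha\operatorname{Re}F_1(Y)+\phi\operatorname{Im}F_2(Y).$$
Since $\operatorname{Im}F_2(Y)=O(\varepsilon)$, we get $Y_2=O(\varepsilon^2)$. Therefore
$$\operatorname{Re}F_j(Y)=F_j(y)+O(\varepsilon^2),\qquad \operatorname{Im}F_j(Y)=Y_1F_j'(y)+O(\varepsilon^3).$$
Moreover, $F_2(y)=ys_u+O(\sin^2\alpha)$. Integration gives
$$Y_1(u)=\int_u^1\phi(v)\,ys_v\,dv+O(\varepsilon\tau),$$
$$Y_2(0)=-\int F_1(y)\sin^2\alpha\,du-\iint_{u<v}\phi(u)\phi(v)(ys_u)'\,ys_v\,du\,dv+O(\varepsilon^2\tau).$$
Finally, at $u=0$ we have $4(f-K)=1/y-1/Y$, whose real part is $Y_2/y^2+Y_1^2/y^3+O(\varepsilon^4)$. Now (5) yields (7). ∎

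In particular, if $\phi$ is bounded and $f_t$ is generated by $\alpha=t\phi$, then $f_t\to K$ as $t\to0$, and
$$D_n(f_t)=t^2Q_n(\phi)+O(t^4).\tag{8}$$
Together with (1), this shows that on $L^2$
$$Q_n\ge\sigma_{2n}Q_2\ \ (n\text{ even}),\qquad Q_n\ge\sigma_{3n}Q_3\ \ (n\text{ odd}),\tag{9}$$
with positive constants.

Next we factor the operator of the form (6) through the Abel transform
$$Ig(x)=\int_0^xg(u)(x-u)^{-1/2}\,du .$$
It satisfies $I^2g(x)=\pi\int_0^xg$, so it is injective. We will use the classical formula
$$\frac1{\sqrt{(y-v)(y-u)}}=\frac1\pi\int_v^u\frac{dx}{(y-x)\sqrt{(x-v)(u-x)}},\qquad v<u.\tag{10}$$

**Lemma 2.** *Let $\mu=\phi\,du+\omega\delta_1$, where $\phi\in C^1[0,1)$ is bounded, $\omega\in\mathbb R$, and $\delta_1$ is the unit mass at $1$. Put*
$$h=I\phi,\qquad G(y)=\int s_v(y)\,d\mu(v),\qquad \Pi=\big[(ypG)'+pG\big]_+.$$
*Then, for $0<u<1$,*
$$p(u)\phi(u)+\int\kappa(u,v)\,d\mu(v)=\frac1{2\pi}\,I\Big(2ph'+p'h-\frac{\Pi(x)}{\sqrt x}\Big)(u).\tag{11}$$

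*Proof.* We have
$$2\int\kappa(u,v)\,d\mu(v)=\int k(u,v)\,d\mu(v)+\int_0^u\big(k(v,u)-k(u,v)\big)\phi(v)\,dv.\tag{12}$$
The residue of a derivative vanishes, so the first term on the right equals $-\operatorname{Res}(s_u\Pi)$. By (10) this is $-\frac1\pi I(\Pi/\sqrt x)(u)$.

For a polynomial $q$ put $M_q(u,v)=\operatorname{Res}\big(q(y)/\sqrt{(y-u)(y-v)}\big)$. Then
$$M_q(u,u)=q(u),\qquad(\partial_u+\partial_v)M_q=M_{q'},\qquad k(v,u)-k(u,v)=(\partial_u-\partial_v)M_p .$$
By (10), $\frac1\pi I(qh)(u)=\int_0^uM_q(u,v)\phi(v)\,dv$. Since $h(0)=0$, we have $I((ph)')=(I(ph))'$. Hence
$$\frac1\pi I\big(2(ph)'-p'h\big)(u)=2p(u)\phi(u)+\int_0^u(\partial_u-\partial_v)M_p(u,v)\,\phi(v)\,dv.$$
Substituting this in (12) proves (11). ∎

## §3. Local extremum conditions

We first show that the second variation determines $\sigma_{mn}$ exactly. Some care is needed, because a control close to $0$ in the mean may be large on a small set, and because $p_n(1)=0$ for odd $n$.

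**Theorem 3.** *For all $m,n\ge2$,*
$$\sigma_{mn}=\inf_{\phi\in L^2,\ \phi\ne0}\frac{Q_n(\phi)}{Q_m(\phi)}\le B_{mn}.$$

*Proof.* Denote the infimum by $\lambda^*$. By (8) and the density of bounded functions in $L^2$, we have $\sigma_{mn}\le\lambda^*$. Indicators of intervals shrinking to a point give $\lambda^*\le B_{mn}$. It remains to prove that $\sigma_{mn}\ge\lambda$ whenever $0<\lambda<\lambda^*$.

Put $p=p_n-\lambda p_m$, and let $c,C$ denote positive constants depending on $m,n,\lambda$. On $[0,1]$ we have $(1-\lambda/B_{mn})p_n\le p\le p_n$. Thus either $p$ or $p/(1-u)$ is a polynomial positive on $[0,1]$. Also $Q_p\ge(1-\lambda/\lambda^*)Q_n$. By (9) there is $c_0\in(0,1)$ such that
$$Q_p(\psi)\ge c_0\int p\,\psi^2,\qquad\psi\in L^2.\tag{13}$$

Take a control $\alpha$ with small $\varepsilon>0$, and put
$$E=\int\sin^2\alpha\;p(u\cos^2\alpha)\,du\le C\varepsilon^2.$$
Since $p(u\cos^2\alpha)\ge c(1-u\cos^2\alpha)\ge c\max(1-u,\sin^2\alpha)$, we have
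$$\tau^2\le CE,\qquad\int(1-u)\sin^2\alpha\le CE.$$
Splitting $[0,1]$ at $1-\delta$ gives $\varepsilon^2\le CE/\delta+\tau\sqrt\delta$. With $\delta=E^{1/3}$ we get $\varepsilon^2\le CE^{2/3}$. So the remainder in (7) is $O(E^{7/6})$.

If $|\sin\alpha|\le\eta$, then $p(u\cos^2\alpha)\ge(1-C\eta^2)p(u)$. Fix $\eta>0$ with $C\eta^2\le c_0/2$. Let $\psi=\sin\alpha\cos\alpha$ where $|\sin\alpha|\le\eta$, and $\psi=0$ elsewhere. Then
$$\int p\,\psi^2\le\frac{E}{1-c_0/2},\qquad \int|\psi-\sin\alpha\cos\alpha|\le\eta^{-3}\tau^2=O(E).$$
Replacing $\sin\alpha\cos\alpha$ by $\psi$ changes the double integral in (7) by $O(\varepsilon E)$. By (13), $\iint\kappa\,\psi\psi\ge-(1-c_0)\int p\,\psi^2$. Consequently,
$$D_n(f)-\lambda D_m(f)\ge\Big(1-\frac{1-c_0}{1-c_0/2}\Big)E-O\big(\varepsilon E+E^{7/6}\big)\ge0$$
for all $\varepsilon$ below some $\varepsilon_0>0$. By density, $D_n(f)\ge\lambda D_m(f)$ for every $f\in S$ with $D_2(f)<4\varepsilon_0^2$. Hence $\sigma_{mn}\ge\lambda$. ∎

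**Lemma 4.** *Let $p\not\equiv0$ be a polynomial, nonnegative on $[0,1]$, with $p(x_0)=0$ for some $x_0\in(0,1)$. Then $Q_p$ takes negative values.*

*Proof.* Let $H\beta(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\beta(t)(x-t)^{-1}dt$ be the Hilbert transform, and let $\Lambda\beta=(H\beta)'$. The operator $H$ is skew-symmetric, and $\Lambda$ is symmetric with Fourier multiplier $|\xi|$.

For $\beta\in C_0^\infty(0,1)$ define the smooth function
$$\phi(u)=-\frac1\pi\int_u^1\frac{(\sqrt x\,\beta(x))'}{\sqrt{x-u}}\,dx,\qquad\text{so that}\qquad\int_x^1\frac{\phi(u)\,du}{\sqrt{u-x}}=\sqrt x\,\beta(x).$$
We apply Lemma 2 with $\omega=0$. By (10), $G(y)=\frac1\pi\int\beta(x)(y-x)^{-1}dx$. Taking real parts of the boundary values of $G$ on $(0,1)$, we find $h=\sqrt x\,H\beta$. Also $[qG]_+=qH\beta-H(q\beta)$ for every polynomial $q$. Therefore
$$\sqrt x\,(2ph'+p'h)-\Pi=xp\,\Lambda\beta+\Lambda(xp\beta)-pH\beta+H(p\beta).$$
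Multiplying (11) by $\phi$ and integrating, we obtain
$$Q_p(\phi)=\widetilde Q(\beta):=\frac1\pi\int p\,\beta\,(x\Lambda\beta-H\beta)\,dx.\tag{14}$$

We claim that some $\beta_0\in C_0^\infty(\mathbb R)$ satisfies $\int_{\mathbb R}x^2\beta_0\Lambda\beta_0<0$. Since $\Lambda(x\beta)=x\Lambda\beta+H\beta$ and $\int_{\mathbb R} x\beta H\beta=\frac1{2\pi}(\int_{\mathbb R}\beta)^2$,
$$\int_{\mathbb R}x^2\beta\Lambda\beta=\int_{\mathbb R}x\beta\,\Lambda(x\beta)-\frac1{2\pi}\Big(\int_{\mathbb R}\beta\Big)^2.$$
For $\beta=1/(1+x^2)$ the right-hand side is $\pi/4-\pi/2<0$. It is continuous under convergence of $\beta$ in $L^1$ and of $x\beta$ in the Sobolev space $W^{1,2}$. So a smooth truncation of this function serves as $\beta_0$, and $\int_{\mathbb R}\beta_0>0$.

Put $\beta_\delta(x)=\delta^{-1}\beta_0((x-x_0)/\delta)$. Since $p(x_0)=p'(x_0)=0$, formula (14) gives
$$\lim_{\delta\to0}\widetilde Q(\beta_\delta)=\frac{x_0\,p''(x_0)}{2\pi}\int_{\mathbb R}x^2\beta_0\Lambda\beta_0 .$$
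If $p''(x_0)>0$, this limit is negative and we are done.

Suppose that $p''(x_0)=0$ and $\widetilde Q\ge0$. Then $\widetilde Q(\beta_\delta)\to0$. By the Cauchy–Schwarz inequality, the associated bilinear form $\widetilde Q(\beta_\delta,\chi)$ tends to $0$ for every $\chi\in C_0^\infty((0,1)\setminus\{x_0\})$. But (14) gives
$$\lim_{\delta\to0}\widetilde Q(\beta_\delta,\chi)=-\frac1{2\pi^2}\int_{\mathbb R}\beta_0\cdot\int p(x)\chi(x)\frac{2x-x_0}{(x-x_0)^2}\,dx,$$
which is nonzero for a suitable $\chi$. This is a contradiction. ∎

## §4. Bombieri's conjecture

**Theorem 5.** *Let $m,n\ge2$ and $m\ne n$. If $m$ is even and $n$ is odd, then $\sigma_{mn}=B_{mn}=0$. In all other cases $\sigma_{mn}<B_{mn}$.*

*Proof.* In the first case $p_n(1)=0<p_m(1)$, and so $0\le\sigma_{mn}\le B_{mn}=0$.

In the other cases $B_{mn}>0$. The polynomial $p=p_n-B_{mn}p_m$ is nonnegative on $[0,1]$. It is not identically zero, since $p_n$ and $p_m$ have different degrees. If it vanishes in $(0,1)$, Lemma 4 gives $\phi$ with $Q_n(\phi)<B_{mn}Q_m(\phi)$, and Theorem 3 applies.

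Otherwise, $B_{mn}$ is the limit of $p_n/p_m$ at an endpoint. By (4), it equals $n/m$ or $(n^3-n)/(m^3-m)$. On the other hand,
$$0<\int_0^\pi u\,p(u)\sin^2\theta\,d\theta=\frac\pi2\,(n-mB_{mn}),\qquad u=\sin^2\frac\theta2 .$$
Hence $B_{mn}=(n^3-n)/(m^3-m)<n/m$, which forces $n<m$. Now the rotations $e^{-it}K(e^{it}z)$, $t\to0$, give
$$\sigma_{mn}\le\frac{n(n-1)^2}{m(m-1)^2}<\frac{n^3-n}{m^3-m}=B_{mn}.\qquad∎$$

## §5. Explicit integration

Let $m\ne n$ and $B_{mn}>0$. Then either $n$ is even (*the even case*), or both $m$ and $n$ are odd (*the odd case*). Throughout this section
$$p=p_n-\lambda p_m,\qquad0\le\lambda<B_{mn}.$$
In the even case $p$ is positive on $[0,1]$, and in the odd case $p/(1-u)$ is. We call a measure $\mu$ as in Lemma 2 *admissible* if $\omega=0$ in the even case; in the odd case $\omega$ is arbitrary.

**Lemma 6.** *The number $\sigma_{mn}$ is positive. It is the least $\lambda\in[0,B_{mn})$ for which the equation*
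$$p(u)\phi(u)+\int\kappa(u,v)\,d\mu(v)=0,\qquad0<u<1,\tag{15}$$
*has a nonzero admissible solution.*

*Proof.* In the even case let $X=L^2$. In the odd case let $X$ be the Hilbert space of pairs $(\phi,\nu)$, $\nu\in\mathbb R$, with squared norm $\int(1-u)\phi^2+\nu^2$. The map $\phi\mapsto(\phi,\int\phi)$ embeds $L^2$ densely in it.

For the odd case, write
$$\kappa(u,v)=\kappa^0(u,v)+\kappa^1(u)+\kappa^1(v)+\kappa(1,1),\qquad\kappa^1(u)=\kappa(u,1)-\kappa(1,1).$$
Since $\kappa$ is Lipschitz, $\kappa^1=O(1-u)$ and $\kappa^0=O(\min(1-u,1-v))$. The double integral in (6) equals
$$\iint\kappa^0\phi\phi+2\nu\int\kappa^1\phi+\kappa(1,1)\nu^2,$$
which is a compact form on $X$. The same applies to $\kappa_n$ and $\kappa_m$.

Thus in both cases $Q_n$ and $Q_m$ are bounded on $X$, and $Q_p$ is the sum of a coercive form and a compact one. By (9), $Q_n$ is coercive. Theorem 3 now shows that $\sigma_{mn}>0$ and that $Q_p$ is coercive for $\lambda<\sigma_{mn}$. At $\lambda=\sigma_{mn}$, which lies below $B_{mn}$ by Theorem 5, the form $Q_p$ is nonnegative but not coercive. By the Fredholm alternative, its operator then has a nontrivial kernel.

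It remains to identify the kernel with the admissible solutions of (15). By (12), an integrable solution $\phi$ of (15) belongs to $C^1[0,1)$. In the even case it is also bounded, and nothing more is needed. In the odd case the kernel is described by
$$p\phi+\int\kappa^0(u,v)\phi(v)\,dv+\nu\kappa^1=0,\qquad\int\kappa^1\phi+\kappa(1,1)\nu=0.\tag{16}$$
Since $\kappa^0=O(\sqrt{(1-u)(1-v)})$, the first equation gives $\phi=O((1-u)^{-1/2})$. So $\phi$ is integrable, and the same equation then shows that $\phi$ is bounded. With $\omega=\nu-\int\phi$, the sum of the two equations (16) is (15). Conversely, letting $u\to1$ in (15) gives the second equation in (16), and hence also the first. ∎

Put $d=\max(m,n)-2$. For $0\le i,j\le d-1$ define
$$e_j(y)=y^{-1/2}(y-1)^{-j-1/2},\qquad\Pi_j=\big[y^{-1}(y^2p\,e_j)'\big]_+,$$
$$\Delta_{ij}=\delta_{ij}-\frac1{2\pi}\iint_{0<t<x<1}\frac{(x-1)^i\,\Pi_j(t)}{\sqrt{t(1-x)\,p(t)\,p(x)}}\,dt\,dx,$$
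with one exception: in the odd case the row $i=0$ is
$$\Delta_{0j}=\int_0^1\frac{\Pi_j(t)}{\sqrt{t\,p(t)}}\,dt .$$
All these integrals converge. Let $\Delta(\lambda)=\det(\Delta_{ij})$.

**Theorem 7.** *Let $m\ne n$, and suppose that $n$ is even or $m$ is odd. Then $\sigma_{mn}$ is the least zero of $\Delta(\lambda)$ in the interval $(0,B_{mn})$.*

*Proof.* By Lemma 6, it suffices to show that (15) has a nonzero admissible solution exactly when $\Delta(\lambda)=0$.

For an admissible $\mu$, formula (10) with $u=1$ gives
$$G(y)=\sqrt{\frac{y-1}y}\,\Big(\frac\omega{y-1}+\frac1\pi\int\frac{h(x)\,dx}{(y-x)\sqrt{1-x}}\Big)=\sum_{j\ge0}\nu_je_j(y),$$
where
$$\nu_i=\omega\,\delta_{i0}+\frac1\pi\int\frac{(x-1)^ih(x)}{\sqrt{1-x}}\,dx.\tag{17}$$
Since $\deg p\le d$, it follows that $\Pi=\sum_{j<d}\nu_j\Pi_j$. By Lemma 2 and the injectivity of $I$, equation (15) is equivalent to $2ph'+p'h=\Pi/\sqrt x$. As $h(0)=0$, this means that
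$$h(x)=\frac1{2\sqrt{p(x)}}\int_0^x\frac{\Pi(t)}{\sqrt{t\,p(t)}}\,dt.\tag{18}$$

Let $\mu\ne0$ be a solution. Substituting (18) in (17) gives $\sum_j\Delta_{ij}\nu_j=0$ for all $i<d$, except for $i=0$ in the odd case. That remaining equation also holds, because $h$ is bounded and $p(1)=0$. If $\nu_0,\dots,\nu_{d-1}$ all vanished, then (18) and (17) would give $\mu=0$. Hence $\Delta(\lambda)=0$.

Conversely, let $(\nu_j)_{j<d}$ be a nonzero solution of this linear system. Put $\Pi=\sum\nu_j\Pi_j$ and define $h$ by (18). Then $h/\sqrt x$ is smooth on $[0,1]$. In the odd case, smoothness at $x=1$ follows because the equation with $i=0$ lets us replace $\int_0^x$ by $-\int_x^1$ in (18). So $\phi=\frac1\pi(Ih)'$ is smooth on $[0,1]$, and $I\phi=h$. Define $\omega$ by (17) with $i=0$; in the even case this gives $\omega=0$. The measure $\mu=\phi\,du+\omega\delta_1$ is admissible, and its first $d$ moments (17) are the given $\nu_j$. Thus it is nonzero and solves (15). ∎

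*Remark.* For $(m,n)=(3,2)$ we have $p=4-16\lambda(1-u)$ and $\kappa=-16\lambda$. Equation (15) reads $p\phi=16\lambda\int\phi$, and it has a nonzero solution exactly when $-\log(1-4\lambda)=1$. This recovers the value $(e-1)/4e$ of [9].

*Remark.* For the three pairs treated in [15] we have $d=2$ and $p_4=8(5-12u+8u^2)$. If $p=q_0+q_1u+q_2u^2$, then $\Pi_0(t)=3q_2t+2q_1+q_2$ and $\Pi_1=2q_2$. The systems that were solved numerically there are thus replaced by one $2\times2$ determinant.

## §6. Bombieri's numbers for large $m$

In this section $m\ge3$, $r=1-1/m$, $\ell=\log m$, and
$$R_u(z)=\big((1-z)^2+4uz\big)^{-1/2},\qquad R_u(0)=1.$$
The constants in Lemma 8 and its proof are absolute. The lemma says that $a_m$ is governed by a single rotation of $K$.

**Lemma 8.** *Let $f$ be generated by a control $\alpha$ with $\varepsilon^2=\int\sin^2\alpha\le2/(m^2\ell)$. Then there is a real $\gamma$ such that*
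$$\gamma=2\int R_u(r)\sin\alpha\,du+O(m\sqrt\ell\,\varepsilon^2),\qquad D_m(f)=m\big(1-\cos(m-1)\gamma\big)+O(m^3\sqrt\ell\,\varepsilon^2).$$

*Proof.* Write $V_u=\sqrt{z/W(z,u)}=1-z+zg_u(z)$, where $g_u=\sum_{j\ge0}g_{uj}z^j$. The area theorem for $W(\zeta^{-2},u)^{-1/2}$ gives
$$\sum_{j\ge0}(2j+1)|g_{uj}|^2\le2\operatorname{Re}g_{u0}=D_2(W(\cdot,u))\le4\varepsilon^2.$$
From now on $|z|=r$. By the Cauchy–Schwarz inequality,
$$|g_u(z)|\le C\varepsilon\sqrt\ell\le C/m,\qquad|g_u(z)-g_u(r)|\le C\varepsilon\sqrt{m|1-z|}.\tag{19}$$
The growth theorem gives $|V_u|\ge1/m$. Together with (19), this shows that $|V_u|$ is comparable with $|1-z|$.

Fix $u$, and for $u\le v\le1$ put $T_v=V_v\sqrt{1+4uW(z,v)}$. Since $W(\cdot,v)$ omits $(-\infty,-1/(4u)]$, the function $T_v$ is continuous in $v$. Also $T_1=1/R_u$. Equation (3) takes the form
$$\frac{\partial g_u}{\partial u}=\frac{2i\sin\alpha}N,\qquad N=T_u\cos\alpha-iV_u\sin\alpha=V_u\,\frac{e^{-i\alpha}+we^{i\alpha}}{1-w},\qquad g_1=0.$$
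The growth theorem for the functions $K(\xi w)/(\xi u)\in S$, $|\xi|=1$, gives $K(|w|)\le uK(r)$. Hence $|N|^2\ge ur/K(|w|)\ge m^{-2}$.

Next, $|R_u|^{-2}=4r|u-y|\ge m^{-2}$ for $0\le u\le1$. It follows that $|R_u|\le m$ and $\int|R_u|^4du\le Cm^2$.

By (19),
$$|T_v^2-T_1^2|=|V_v^2-(1-z)^2|\le\eta:=C\varepsilon\sqrt\ell\,|1-z|.$$
This implies $|T_u-T_1|\le3\eta|R_u|$. Indeed, if $\eta<|T_1|^2$, then $\operatorname{Re}(T_v/T_1)>0$ for all $v$ by continuity, so $|T_u+T_1|\ge|T_1|$. Otherwise $|T_u|+|T_1|\le3\sqrt\eta\le3\eta/|T_1|$. Consequently,
$$\Big|\frac1N-R_u\Big|=\frac{|R_u|\,|T_1-N|}{|N|}\le m\big(3\eta|R_u|^2+\sin^2\alpha+Cm|1-z||\sin\alpha|\big).$$
We multiply by $|\sin\alpha|$ and integrate in $u$. Using $m|1-z|\ge1$, we obtain
$$g_0(z)=-2i\int R_u(z)\sin\alpha\,du+g^*(z),\qquad|g^*(z)|\le Cm^2\sqrt\ell\,\varepsilon^2|1-z|.\tag{20}$$

Put $\gamma=-\operatorname{Im}g_0(r)$. The first assertion follows from (20). Moreover, $\gamma=O(\varepsilon\sqrt\ell)=O(1/m)$ and $\operatorname{Re}g_0(r)=O(\varepsilon)$. By (19), the function $\rho=g_0-1+e^{i\gamma}$ therefore satisfies $|\rho|\le C\varepsilon\sqrt{m|1-z|}$.

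Now $V_0=1-e^{i\gamma}z+z\rho$, and $|1-e^{i\gamma}z|$ is also comparable with $|1-z|$. Thus
$$f=\frac z{V_0^2}=\frac z{(1-e^{i\gamma}z)^2}-\frac{2z^2\rho}{(1-z)^3}+O\Big(\frac{|\rho|^2+|\gamma\rho|}{|1-z|^4}\Big).$$
We compute $\operatorname{Re}a_m$ by Cauchy's formula on $|z|=r$. The first term gives $m\cos(m-1)\gamma$. The remainder is $O(m\sqrt\ell\,\varepsilon^2|1-z|^{-3})$ and contributes $O(m^3\sqrt\ell\,\varepsilon^2)$.

For the middle term, note that by (20) the function $\rho$ differs from $g^*-(1-\cos\gamma)$ by a series with purely imaginary coefficients. This series does not affect $\operatorname{Re}a_m$. Since $g^*-(1-\cos\gamma)=O(m^2\sqrt\ell\,\varepsilon^2|1-z|)$, the middle term also contributes $O(m^3\sqrt\ell\,\varepsilon^2)$. ∎

**Theorem 9.** *As $m\to\infty$, both $b_m$ and $1/\sigma_{m2}$ equal*
$$\tfrac14m^3\log m+O\big(m^3\sqrt{\log m}\big).$$
*For each fixed $n\ge2$,*
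$$\sigma_{mn}\le(1+o(1))\,\frac{2(n^3-n)}{3m^3\log m},$$
*and equality holds if $n$ is even.*

*Proof.* Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,1)$, and put $R(u)=R_u(r)$. Then
$$\int R=1,\qquad\|R\|^2=\frac1{2r}\log\frac{1+r}{1-r}=\frac\ell2+O(1).$$

If $D_2(f)\ge8/(m^2\ell)$, then $D_m(f)\le2m\le\frac14m^3\ell\,D_2(f)$. Otherwise, by density, we may assume that Lemma 8 applies. It gives $\gamma^2\le(2\ell+O(\sqrt\ell))\varepsilon^2$, and hence $D_m(f)\le m^3(\ell+O(\sqrt\ell))\varepsilon^2$. Since $D_2(f)=4\varepsilon^2$, the upper estimate for $b_m$ follows.

Put $\psi_m=R/\|R\|$. Applying Lemma 8 to $\alpha=t\phi$ and letting $t\to0$, we get from (8)
$$Q_m(\phi)=m^3\ell\,\langle\phi,\psi_m\rangle^2+O(m^3\sqrt\ell)\,\|\phi\|^2.\tag{21}$$
By Theorem 3, $1/\sigma_{m2}=\sup Q_m/Q_2=\frac14m^3(\ell+O(\sqrt\ell))$. Since $b_m\ge1/\sigma_{m2}$, the first assertion is proved.

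The probability measures $\psi_m^2\,du$ concentrate at $0$, and $\int\psi_m\to0$. Therefore $Q_n(\psi_m)\to p_n(0)=\frac23(n^3-n)$. The choice $\phi=\psi_m$ in Theorem 3 gives the upper estimate for $\sigma_{mn}$.

Let $n$ be even. By (9), the operator $A$ of the form $Q_n$ is invertible on $L^2$. Its inverse differs from multiplication by $1/p_n$ by a compact operator. Since $\psi_m\to0$ weakly,
$$\sup_{\phi\ne0}\frac{\langle\phi,\psi_m\rangle^2}{Q_n(\phi)}=\langle A^{-1}\psi_m,\psi_m\rangle\longrightarrow\frac1{p_n(0)}.$$
By (21), (9) and Theorem 3, we conclude that $1/\sigma_{mn}\sim m^3\ell/p_n(0)$. ∎

*Remark.* By [7], $B_{mn}=(n^3-n)/(m^3-m)$ whenever $B_{mn}>0$ and $m\ge2n-1$. Thus $\sigma_{mn}/B_{mn}\sim2/(3\log m)$ for fixed even $n$. For odd $m$ and fixed odd $n$ we have proved only the upper half of this relation.

## References

1. D. Aharonov, D. Bshouty, *A problem of Bombieri on univalent functions*, arXiv:1607.03708.
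2. E. Bombieri, *On the local maximum property of the Koebe function*, Invent. Math. **4** (1967), 26–67.
3. L. de Branges, *A proof of the Bieberbach conjecture*, Acta Math. **154** (1985), 137–152.
4. D. Bshouty, W. Hengartner, *A variation of the Koebe mapping in a dense subset of $S$*, Canad. J. Math. **39** (1987), 54–73.
5. A. Chang, M. M. Schiffer, G. Schober, *On the second variation for univalent functions*, J. Analyse Math. **40** (1981), 203–238.
6. P. L. Duren, *Univalent functions*, Springer, New York, 1983.
7. I. Efraimidis, *On the failure of Bombieri's conjecture for univalent functions*, arXiv:1612.07242.
8. I. Efraimidis, C. Pastor, *Some more counterexamples for Bombieri's conjecture on univalent functions*, arXiv:1710.10462.
9. R. Greiner, O. Roth, *On support points of univalent functions and a disproof of a conjecture of Bombieri*, Proc. Amer. Math. Soc. **129** (2001), 3657–3664.
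10. W. K. Hayman, *Research problems in function theory*, Athlone Press, London, 1967.
11. Y. J. Leung, *On the Bombieri numbers for the class $S$*, J. Anal. **24** (2016), 229–250.
12. Y. J. Leung, G. Schober, *The simple-zero theorem for support points in $\Sigma$*, Proc. Amer. Math. Soc. **105** (1989), 603–608.
13. Ch. Pommerenke, *Univalent functions*, Vandenhoeck & Ruprecht, Göttingen, 1975.
14. D. Prokhorov, O. Roth, *On the local extremum property of the Koebe function*, Math. Proc. Cambridge Philos. Soc. **136** (2004), 301–312.
15. D. Prokhorov, A. Vasil'ev, *Optimal control in Bombieri's and Tammi's conjectures*, Georgian Math. J. **12** (2005), 743–761.
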